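\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\mad}{\operatorname{MAD}}
\newcommand{\rest}{\restriction}
\newcommand{\kk}{{}^{\kappa}\kappa}
\newcommand{\seq}[2]{\langle #1\colon #2\rangle}
\newcommand{\set}[2]{\{#1\colon #2\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title[Madness in uncountable cofinality]{On problems of Comfort and of
Raghavan and Shelah: Madness in uncountable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03E17, 03E05; Secondary: 03E04, 03E10}
\keywords{almost disjoint family, bounding number, dominating number,
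singular cardinal, minimal upper bound}

\begin{document}

\begin{abstract}
Let $\ga_\mu$ be the least size of a nontrivial maximal almost disjoint
family on the cardinal $\mu$. Shelah proved that $\gb=\gd<\ga$ is
consistent. For an uncountable regular $\kappa$, Raghavan and Shelah proved
that $\gb_\kappa=\kappa^+$ implies $\ga_\kappa=\kappa^+$, and asked what
happens at the next value of $\gb_\kappa$.

We give a construction of maximal almost disjoint families of size
$\gb_\kappa$ that does not depend on the value of $\gb_\kappa$. If
$\kappa=\kappa^{<\kappa}$ is a successor cardinal, then
$\gb_\kappa=\gd_\kappa$ implies $\ga_\kappa=\gb_\kappa$. In particular, under
CH Shelah's configuration is impossible at $\aleph_1$. The equality
$\ga_\kappa=\gb_\kappa$ also holds at every successor cardinal satisfying
$\diamondsuit^*$, and at every inaccessible cardinal with a diamond on a
non-reflecting stationary set. In each of these cases we answer Comfort's
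question for the singular cardinals $\mu$ of cofinality $\kappa$: there is a
maximal almost disjoint family of size $\mu$ on $\mu$ if and only if
$\gb_\kappa<\mu$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Two subsets of an infinite cardinal $\mu$ are \emph{almost disjoint} if they
have fewer than $\mu$ common points. A \emph{mad family} on $\mu$ is a maximal
family of pairwise almost disjoint members of $[\mu]^\mu$. It is
\emph{nontrivial} if it has at least $\cf\mu$ members. The sizes of the
nontrivial mad families on $\mu$ form the set $\mad(\mu)$, whose least element
is $\ga_\mu$.

Comfort asked which singular cardinals $\mu$ belong to $\mad(\mu)$. The
question was first studied by Erd\H os and Hechler \cite{EH}. Kojman, Kubi\'s
and Shelah \cite{KKS} connected it with bounding numbers and showed that, for
$\kappa=\cf\mu$,
\[
\ga_\kappa\le\mu\ \Longrightarrow\ \mu\in\mad(\mu)\ \Longrightarrow\
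\gb_\kappa<\mu .
\]
What remains of Comfort's question therefore lies in the gap between
$\gb_\kappa$ and $\ga_\kappa$ at a regular cardinal $\kappa$.

For $\kappa=\aleph_0$ there can be such a gap. Shelah proved the consistency of
$\gb<\ga$ \cite{Sh84}, and later of $\gb=\gd=\aleph_2<\ga$ \cite{Sh700}.
Brendle \cite{Br} showed that $\ga$ can equal $\aleph_\omega$.

For uncountable $\kappa$ no model of $\gb_\kappa<\ga_\kappa$ is known; see
\cite{BB} for work aimed at lifting the forcing constructions. Blass, Hyttinen
and Zhang \cite{BHZ} proved that $\gd_\kappa=\kappa^+$ implies
$\ga_\kappa=\kappa^+$. Raghavan and Shelah \cite{RS} weakened the hypothesis to
$\gb_\kappa=\kappa^+$, and asked in \cite[\S4]{RS} whether
$\gb_\kappa=\kappa^{++}$ implies $\ga_\kappa=\kappa^{++}$. Their construction
diagonalizes at each stage against the at most $\kappa$ sets already chosen, so
it cannot be continued past $\kappa^+$. The recent proof by Pelayo-G\'omez
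\cite{P} that $\gd=\aleph_1$ implies $\ga=\aleph_1$ depends in the same way on
small initial segments. We know of no earlier theorem that bounds $\ga_\kappa$
from above in terms of $\gb_\kappa$ or $\gd_\kappa$ when
$\gb_\kappa>\kappa^+$.

\subsection{Notation}
Throughout, $\kappa$ is an uncountable regular cardinal. For $f,g\in\kk$ we
write $f\le^*g$ (respectively $f<^*g$) if $f(i)\le g(i)$ (respectively
$f(i)<g(i)$) for all sufficiently large $i<\kappa$. The least sizes of an
unbounded and of a dominating subset of $(\kk,\le^*)$ are $\gb_\kappa$ and
$\gd_\kappa$. For a singular $\mu$ we follow \cite{KKS} and write $\gb_\mu$ for
the supremum of the bounding numbers of the products
$(\prod_{i<\cf\mu}\mu_i,\le^*)$, where the $\mu_i$ are regular and increase to
$\mu$. Always $\gb_\mu>\mu$.

We put $T={}^{<\kappa}\kappa$ and call its elements \emph{nodes}. The length of
a node $t$ is $\lh t$.

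The diamond principles are used in their forms for functions. Thus
$\diamondsuit(S)$ provides nodes $\sigma_\delta$, for $\delta\in S$, such that
each $f\in\kk$ satisfies $f\rest\delta=\sigma_\delta$ for stationarily many
$\delta\in S$. The principle $\diamondsuit^*_\kappa$ provides sets
$\mathcal D_\zeta\subseteq{}^\zeta\kappa$ of size at most $|\zeta|$ such that
each $f\in\kk$ satisfies $f\rest\zeta\in\mathcal D_\zeta$ for club many
$\zeta$. Either principle implies $\kappa^{<\kappa}=\kappa$. A set
$S\subseteq\kappa$ is \emph{non-reflecting} if $S\cap b$ is nonstationary in
$b$ for every $b<\kappa$ of uncountable cofinality.

\subsection{The results}
We prove that
\[
\ga_\kappa=\gb_\kappa
\]
in each of the following cases:
\medskip
\begin{enumerate}
\item[(1)] $\kappa$ is a successor cardinal, $\kappa^{<\kappa}=\kappa$ and
$\gb_\kappa=\gd_\kappa$ (or just $\gb_\kappa=\cf\gd_\kappa$).
\item[(2)] $\kappa$ is a successor cardinal and $\diamondsuit^*_\kappa$ holds.
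\item[(3)] $\kappa$ is strongly inaccessible and $\diamondsuit(S)$ holds for
some non-reflecting stationary $S\subseteq\kappa$.
\end{enumerate}
\medskip
No bound on $\gb_\kappa$ or $2^\kappa$ is assumed. By (1), Shelah's theorem on
$\gb=\gd<\ga$ has no analogue at any successor cardinal satisfying
$\kappa^{<\kappa}=\kappa$. The question of Raghavan and Shelah has a positive
answer in all three cases, as does its version for every larger value of
$\gb_\kappa$.

In the same three cases, every singular $\mu$ of cofinality $\kappa$ satisfies:
\medskip
\begin{enumerate}
\item[(4)] $\mu\in\mad(\mu)\iff\gb_\kappa<\mu$, and $\ga_\mu\ne\mu$.
\end{enumerate}
\medskip
The second assertion concerns the analogue, in cofinality $\kappa$, of the
problem in \cite{KKS} whether $\ga_{\aleph_\omega}$ can be $\aleph_\omega$. For
example, CH implies:
\medskip
\begin{enumerate}
\item[(a)] If $\gd_{\aleph_1}\le\aleph_3$, then
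$\ga_{\aleph_1}=\gb_{\aleph_1}$.
\item[(b)] If $\gb_{\aleph_1}=\gd_{\aleph_1}<\aleph_{\omega_1}$, then
$\ga_{\aleph_{\omega_1}}=\gb_{\aleph_1}$ and
$\aleph_{\omega_1}\in\mad(\aleph_{\omega_1})$, however large $2^{\aleph_1}$ is.
\end{enumerate}
\medskip
We do not decide whether $\ga_\kappa=\gb_\kappa$ is provable in ZFC for every
uncountable regular $\kappa$. The main cases left open are stated at the end of
the paper.

In \cite{KKS} a mad family is assembled along a smooth pcf scale, whose exact
upper bounds take care of the limit stages of large cofinality. Exact upper
bounds are not available in $\kk$, but \emph{minimal} ones are, because $<^*$
is well founded. This is the fact behind the Galvin--Hajnal rank \cite{GH}. Our
main observation is that minimality implies a covering property of Lindel\"of
type (Lemma~\ref{cover}), which replaces the diagonalization against earlier
sets.

The other ingredients have older sources. The labelling of ordinals in
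Lemma~\ref{nests} combines a diagonalization in the style of Sierpi\'nski and of
Erd\H os, Hajnal and Milner \cite{EHM} with finite descending chains like those
in Todorcevic's walks \cite{To}. The idea of making each set meet $\gb_\kappa$
members of an almost disjoint family, so that the member chosen can carry
information, goes back to Balcar and Simon \cite{BS}.

\subsection{Preliminary facts}
Recall that $\gb_\kappa$ is regular and $\kappa<\gb_\kappa\le\ga_\kappa$. We
quote three further results.
\begin{enumerate}
\item[(F1)] \cite[Theorem 6]{CS} There is a family
$\set{h_\beta}{\beta<\gb_\kappa}\subseteq\kk$ such that for every $g\in\kk$
some set $\set{\zeta}{g(\zeta)<h_\beta(\zeta)}$ is stationary.
\item[(F2)] \cite[Theorem 5]{RS} If $\gb_\kappa=\kappa^+$, then
$\ga_\kappa=\kappa^+$.
\item[(F3)] \cite{EH}, \cite[Theorems 2.1 and 2.3]{KKS} If $\mu$ is singular,
then
\[
\min\{\gb_\mu,\gb_{\cf\mu}\}\le\ga_\mu\le\ga_{\cf\mu},
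\]
and every cardinal $\theta$ with $\ga_\mu\le\theta<\gb_\mu$ belongs to
$\mad(\mu)$.
\end{enumerate}
The last two are needed only in Section~3. The hypothesis on $\gd_\kappa$ in
(1) enters through the next lemma.

\begin{lemma}\label{chain}
If $\gb_\kappa=\cf\gd_\kappa$, then $\kk$ is the union of an increasing
sequence of length $\gb_\kappa$ of non-dominating families, each closed under
composition.
\end{lemma}

\begin{proof}
Take a dominating family of $\gd_\kappa$ nondecreasing functions and close it
under maxima with constant functions. Every member of $\kk$ is pointwise below
a member of the resulting family $D$. Write $D$ as an increasing union
$\bigcup_{\alpha<\gb_\kappa}D_\alpha$ with $|D_\alpha|<\gd_\kappa$. Let
$\mathcal M_\alpha$ consist of the functions that are pointwise below a finite
composition of members of $D_\alpha$. These compositions are nondecreasing, so
$\mathcal M_\alpha$ is closed under composition. There are fewer than
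$\gd_\kappa$ of them, so $\mathcal M_\alpha$ is not dominating.
\end{proof}

\section{Equalities}

Statements (1)--(3) are instances of the following theorem.

\begin{theorem}\label{main}
Assume one of
\begin{enumerate}
\item[(A1)] $\kappa=\nu^+=2^\nu$ for an infinite cardinal $\nu$;
\item[(A2)] $\diamondsuit(S)$ holds for a non-reflecting stationary
$S\subseteq\kappa$;
\end{enumerate}
and one of
\begin{enumerate}
\item[(B1)] $\kk$ is the union of an increasing sequence of length
$\gb_\kappa$ of non-dominating families, each closed under composition;
\item[(B2)] $\kappa$ is strongly inaccessible or $\diamondsuit^*_\kappa$ holds.
\end{enumerate}
Then $\ga_\kappa=\gb_\kappa$.
\end{theorem}

For the rest of this section we assume these hypotheses and write
$\lambda=\gb_\kappa$. Note that $|T|=\kappa^{<\kappa}=\kappa$.

The plan is as follows. We fix an unbounded sequence
$\seq{f_\alpha}{\alpha<\lambda}$ and attach to each $\eta<\kappa$ a family of
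nested intervals labelled by nodes. The set $A_\alpha$ will consist of ordinals
$\eta$ whose label at a certain depth is an initial segment of $f_\alpha$. Sets
that use the same depth are then almost disjoint. A set that uses depth $k$
must also avoid the $\lambda$ sets that use smaller depths, and we arrange this
by placing one condition on each of the $k$ outer labels. The covering lemma
shows that every $X\in[\kappa]^\kappa$ is compatible with some finite list of
such conditions. There are only $\lambda$ lists, so each can be assigned to
cofinally many $\alpha$.

\subsection{Minimal scales and a covering lemma}

\begin{lemma}\label{scale}
There is an unbounded $<^*$-increasing sequence
$\bar f=\seq{f_\alpha}{\alpha<\lambda}$ in $\kk$ such that $f_0$ is constantly
$0$ and, for each limit $\gamma<\lambda$, no $g<^*f_\gamma$ is a $\le^*$-upper
bound of $\set{f_\beta}{\beta<\gamma}$.
\end{lemma}

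\begin{proof}
The relation $<^*$ is well founded. Indeed, since $\cf\kappa>\omega$, an
infinite descending sequence would descend at a single coordinate. Fix an
unbounded family $\set{h_\alpha}{\alpha<\lambda}$ and put
$f_{\alpha+1}=\max\{f_\alpha,h_\alpha\}+1$. At a limit $\gamma<\lambda$ the
functions already chosen have upper bounds, since $\gamma<\gb_\kappa$. Let
$f_\gamma$ be $<^*$-minimal among these upper bounds.
\end{proof}

Fix such a sequence $\bar f$. Let
$P=(\{0\}\times\kappa)\cup(\{1\}\times\lambda)$. For $p\in P$ and $\xi<\kappa$
define $U^\xi_p\subseteq T$ by
\begin{align*}
t\in U^\xi_{(0,i)}&\iff i<\lh t\text{ and }t(i)\ge\xi,\\
t\in U^\xi_{(1,\gamma)}&\iff t(i)\ge f_\gamma(i)\text{ and }
t(j)\le f_{\gamma+1}(j)\text{ for some }i,j\in[\xi,\lh t).
\end{align*}
Each $U^\xi_p$ is closed under extension of nodes, and shrinks as $\xi$ grows.
Put $E(0,i)=\emptyset$ and $E(1,\gamma)=\{\gamma,\gamma+1\}$. The set $E(p)$
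lists the members of $\bar f$ that the sets $U^\xi_p$ may fail to exclude.

\begin{lemma}\label{exclude}
If $p\in P$ and $\beta\in\lambda\setminus E(p)$, then there is $\xi<\kappa$
such that no initial segment of $f_\beta$ belongs to $U^\xi_p$.
\end{lemma}

\begin{proof}
For $p=(0,i)$ take $\xi>f_\beta(i)$. For $p=(1,\gamma)$ we have
$f_\beta<^*f_\gamma$ or $f_{\gamma+1}<^*f_\beta$. Take $\xi$ from which the
relevant inequality holds pointwise.
\end{proof}

\begin{lemma}\label{cover}
Let $k<\omega$ and let $x\colon P^k\to\kappa$ be any function. There are
$Q\subseteq P^k$ of size less than $\kappa$ and $\zeta<\kappa$ with the
following property. For all $t_0,\dots,t_{k-1}\in{}^\zeta\kappa$ there is
$\bar p\in Q$ such that $t_m\in U^{x(\bar p)}_{p_m}$ for every $m<k$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Suppose that $k=1$. For a large regular $\chi$,
choose $M\prec H(\chi)$ containing $\kappa$, $\bar f$ and $x$, such that
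$|M|<\kappa$ and $\zeta=M\cap\kappa$ is an ordinal. Let $Q=P\cap M$. Write
$h(i)=x(0,i)$ and $y(\gamma)=x(1,\gamma)$. The functions $h$ and $y$ belong to
$M$, so their values at arguments from $M$ are below $\zeta$.

Suppose that $t\in{}^\zeta\kappa$ lies in no $U^{x(p)}_p$ with $p\in Q$.
Considering $p=(0,i)$, we see that $t(i)<h(i)$ for all $i<\zeta$. In
particular, every value of $t$ belongs to $M$.

Call $\gamma\in M\cap\lambda$ \emph{high} if $t(j)\le f_{\gamma+1}(j)$ for some
$j\in[y(\gamma),\zeta)$. Since $\bar f$ is increasing and unbounded, there is
$\gamma\in M\cap\lambda$ such that $h(j)<f_{\gamma+1}(j)$ for unboundedly many
$j<\kappa$. By elementarity one such $j$ lies in $[y(\gamma),\zeta)$, so high
ordinals exist. Let $\gamma$ be the least one. As
$t\notin U^{y(\gamma)}_{(1,\gamma)}$, we have
\begin{equation}\label{upper}
t(i)<f_\gamma(i)\qquad\text{for all }i\in[y(\gamma),\zeta).
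\end{equation}
The minimality of $\gamma$ gives
\begin{equation}\label{lower}
f_{\beta+1}(i)<t(i)\qquad\text{for all }\beta\in M\cap\gamma
\text{ and }i\in[y(\beta),\zeta).
\end{equation}
By \eqref{upper}, $\gamma\neq0$. If $\gamma=\beta+1$, then $\beta\in M$, and
\eqref{upper} contradicts \eqref{lower} at $i=\max\{y(\beta),y(\gamma)\}$. So
$\gamma$ is a limit ordinal.

Define $g\colon\kappa\to\kappa+1$ by $g(i)=0$ for $i<y(\gamma)$ and
\[
g(i)=\sup\set{f_{\beta+1}(i)}{\beta<\gamma\text{ and }y(\beta)\le i}
\qquad\text{for }i\ge y(\gamma).
\]
Then $g\in M$. Let $i\in[y(\gamma),\zeta)$, and consider the statement that
some $\beta<\gamma$ satisfies $y(\beta)\le i$ and $f_{\beta+1}(i)>t(i)$. All
its parameters, including the ordinal $t(i)$, belong to $M$. By \eqref{lower}
it has no witness in $M$, so it is false. Hence $g(i)\le t(i)<f_\gamma(i)$.

By elementarity, $g(i)<f_\gamma(i)$ for \emph{all} $i\in[y(\gamma),\kappa)$.
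Thus $g\in\kk$ and $g<^*f_\gamma$. But the definition of $g$ shows that
$f_{\beta+1}\le^*g$ for every $\beta<\gamma$. This contradicts
Lemma~\ref{scale} and proves the case $k=1$.

Finally, assume the lemma for $k$ and let $x\colon P^{k+1}\to\kappa$. For each
$p\in P$ apply the induction hypothesis to $\bar q\mapsto x(p,\bar q)$,
obtaining $Q_p$ and $\zeta_p$. Put
\[
x'(p)=\sup\set{x(p,\bar q)}{\bar q\in Q_p}<\kappa,
\]
and apply the case $k=1$ to $x'$, obtaining $Q'$ and $\zeta'$. Let
$Q=\set{(p,\bar q)}{p\in Q',\ \bar q\in Q_p}$, and let $\zeta<\kappa$ exceed
$\zeta'$ and all $\zeta_p$ with $p\in Q'$. Given
$t_0,\dots,t_k\in{}^\zeta\kappa$, first choose $p\in Q'$ with
$t_0\in U^{x'(p)}_p$, and then choose $\bar q\in Q_p$ for $t_1,\dots,t_k$. Since
$x(p,\bar q)\le x'(p)$, the tuple $(p,\bar q)$ is as required.
\end{proof}

\subsection{Nests}

A \emph{labelled interval} is a nonempty interval of ordinals $[a,b)$ together
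with a node of length $b$, its \emph{label}. A \emph{nest on $\eta$} is a
family of labelled subintervals of $[0,\eta)$ such that
\begin{itemize}
\item if two distinct members intersect, then one of them is contained in the
other and has a strictly smaller right endpoint;
\item each member is contained in only finitely many others.
\end{itemize}
The members that contain a given point $r$ form a chain. This chain is finite,
since the member with the least right endpoint is contained in all the others.
When a nest on $\eta$ has been fixed, we list the labels of this chain in order
of decreasing length as
\[
t_0(r,\eta),\ t_1(r,\eta),\ \dots
\]
Thus $r<\lh t_k(r,\eta)\le\eta$ whenever $t_k(r,\eta)$ is defined. The index
$k$ counts the members that properly contain the interval labelled
$t_k(r,\eta)$. It is therefore the same at every point of that interval:
\begin{equation}\label{coh}
r\le r'<\lh t_k(r,\eta)\ \Longrightarrow\ t_k(r',\eta)=t_k(r,\eta).
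\end{equation}

For $p\in P$ and $\xi,\zeta<\kappa$ let
\[
W(p,\xi,\zeta)=\set{t\in T}{\lh t\ge\zeta\text{ and }t\rest\zeta\in U^\xi_p}
\subseteq U^\xi_p,
\]
and let $\mathcal W$ be the family of all these sets. For $p=(1,\gamma)$ the
set $W(p,\xi,\zeta)$ depends only on $\xi$, $f_\gamma\rest\zeta$ and
$f_{\gamma+1}\rest\zeta$. Hence $|\mathcal W|\le\kappa$.

Let $r<\kappa$ and $k<\omega$. An \emph{$(r,k)$-rule} is a set $R$ of fewer
than $\kappa$ tuples $(W_0,\dots,W_{k-1},v)\in\mathcal W^k\times T$ such that,
for some $\zeta<\kappa$,
\begin{itemize}
\item $r<\lh v<\zeta$ for each tuple in $R$;
\item every $k$-tuple of nodes of length at least $\zeta$ lies in
$W_0\times\dots\times W_{k-1}$ for some tuple in $R$.
\end{itemize}
We write $\zeta(R)$ for the least such $\zeta$. A rule proposes a next label
$v$ in response to any $k$ sufficiently long outer labels. There are at most
$\kappa$ rules.

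A \emph{strategy} is a family $\bar R=\seq{R_{r,k}}{r<\kappa,\ k<\omega}$ in
which each $R_{r,k}$ is an $(r,k)$-rule. Its restriction to $r<\epsilon$ is
denoted by $\bar R\rest\epsilon$. A nonzero limit ordinal $\delta<\kappa$ is a
\emph{closure point} of $\bar R$ if $\zeta(R_{r,k})<\delta$ for all $r<\delta$
and $k<\omega$. The closure points form a club, and whether $\delta$ is one of
them depends only on $\bar R\rest\delta$. A nest on $\eta$ \emph{obeys}
$\bar R$ if there are $r$, $k$ and $(W_0,\dots,W_{k-1},v)\in R_{r,k}$ such that
\[
t_k(r,\eta)=v\qquad\text{and}\qquad t_m(r,\eta)\in W_m\quad\text{for all }m<k.
\]

\begin{lemma}\label{nests}
Let $s_\eta\in{}^\eta\kappa$ be given for $0<\eta<\kappa$. There are nests
$\mathcal N_\eta$ on $\eta$, for $0<\eta<\kappa$, such that
\begin{enumerate}
\item[(i)] $\mathcal N_\eta$ contains the interval $[0,\eta)$ with label
$s_\eta$;
\item[(ii)] every strategy is obeyed by $\mathcal N_\eta$ for all sufficiently
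large $\eta$.
\end{enumerate}
\end{lemma}

Each $\mathcal N_\eta$ is built from the single interval in (i) by a
transfinite sequence of moves of one kind, with unions taken at limit stages.

Suppose that $r<\delta\le\eta$, that $\delta$ is a closure point of $\bar R$,
and that every interval chosen so far either contains $[r,\delta)$ or is
disjoint from it. Let $t_0,\dots,t_{k-1}$ be the labels of those that contain
it, in order of decreasing length. Their lengths are at least
$\delta>\zeta(R_{r,k})$. So there is $(W_0,\dots,W_{k-1},v)\in R_{r,k}$ with
$t_m\in W_m$ for all $m<k$. A \emph{move for $\bar R\rest\delta$ at $r$} adds
the interval $[r,\lh v)$ with label $v$. It uses only $\bar R\rest\delta$.

Since $\lh v<\delta$, a move turns a nest into a nest, and the new interval
contains no earlier one. Hence the intervals containing a given member never
change after that member is added. It follows that limit stages also produce
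nests. It also follows that, once a move for $\bar R\rest\delta$ has been made,
the final nest obeys $\bar R$. It remains to schedule the moves, and here the
two hypotheses are treated separately.

\subsubsection{The case $\kappa=\nu^+=2^\nu$}

\begin{proof}[Proof of Lemma~\ref{nests} under {\rm(A1)}]
Call $\bar R\rest\epsilon$ a \emph{task of length $\epsilon$} if
$\epsilon<\kappa$ and, for every infinite regular $\theta\le\nu$, the strategy
$\bar R$ has a closure point $\delta\le\epsilon$ of cofinality $\theta$. Every
strategy has a restriction that is a task. There are at most $\kappa$ tasks;
list them as $\seq{\tau_\beta}{\beta<\kappa}$.

Fix $\eta$. Arrange the tasks $\tau_\beta$ that have $\beta<\eta$ and length at
most $\eta$ in a sequence of order type at most $\nu$. We make one move for
each of them, in this order.

At stage $j<\nu$ choose a closure point $\delta\le\eta$ of the current task
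with $\cf\delta>|j|$. This is possible because there is an infinite regular
$\theta$ with $|j|<\theta\le\nu$, whether $\nu$ is regular or singular. Fewer
than $\cf\delta$ intervals have been chosen so far. So some $r<\delta$ exceeds
all their endpoints that lie below $\delta$. Each of these intervals then
contains $[r,\delta)$ or is disjoint from it, and we make a move at $r$ for the
restriction of the current task to $\delta$.

If $\tau_\beta$ is a restriction of $\bar R$, then $\mathcal N_\eta$ obeys
$\bar R$ as soon as $\eta$ exceeds both $\beta$ and the length of $\tau_\beta$.
\end{proof}

\subsubsection{The case of a non-reflecting diamond}

\begin{proof}[Proof of Lemma~\ref{nests} under {\rm(A2)}]
There are at most $\kappa$ sequences of rules of length $\omega$, so strategies
can be coded coordinatewise by members of $\kk$. From $\diamondsuit(S)$ we
therefore obtain $S'\subseteq S$ and $\seq{\tau_\delta}{\delta\in S'}$ with two
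properties. Each $\tau_\delta$ has the form $\bar R\rest\delta$, where $\delta$
is a closure point of $\bar R$. And for every strategy $\bar R$ there is
$\delta\in S'$ with $\tau_\delta=\bar R\rest\delta$. It suffices to make, in the
construction of $\mathcal N_\eta$, a move for every $\tau_\delta$ with
$\delta\in S'$ and $\delta\le\eta$. This is the case $a=0$, $b=\eta$ of the
following claim.

\begin{claim}
Let $a<b\le\eta$. Suppose that every member of a nest on $\eta$ contains
$[a,b)$ or is disjoint from it. Then the nest can be extended by a sequence of
moves that adds only subintervals of $[a,b)$ and includes a move for
$\tau_\delta$ whenever $\delta\in S'\cap(a,b]$.
\end{claim}

We argue by induction on $b$. If $b=b'+1$, then $b\notin S'$. In this case we
apply the induction hypothesis to $[a,b')$ if $a<b'$, and otherwise do nothing.

Let $b$ be a limit ordinal. If $b\in S'$, begin with a move for $\tau_b$ at
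$a$, which adds an interval $[a,c)$ with $a<c<b$. If $b\notin S'$, put $c=a$.
Since $S$ does not reflect, there is a club $e\subseteq b$ with $\min e=c$ that
has no limit point in $S\cap b$. (When $\cf b=\omega$, take $e$ of order type
$\omega$.)

Now apply the induction hypothesis to $[a,c)$, if $a<c$, and then successively
to all intervals $[u,u')$, where $u<u'$ are consecutive elements of $e$. These
intervals are pairwise disjoint, so the assumption of the claim holds for each
of them when its turn comes. Every $\delta\in S'\cap(a,b)$ lies in $(a,c]$ or
in some $(u,u']$, because it is not a limit point of $e$. Thus all the required
moves have been made.
\end{proof}

\subsection{From nests to a mad family}

Partition $\kappa\setminus\{0\}$ into sets $I_\alpha$, for $\alpha<\kappa$,
each of size $\kappa$. Put $s_\eta=f_\alpha\rest\eta$ for $\eta\in I_\alpha$,
and fix nests $\mathcal N_\eta$ as in Lemma~\ref{nests}. The notation
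$t_k(r,\eta)$ refers from now on to these nests.

A \emph{type} is a pair $(r,\bar p)$ with $r<\kappa$ and $\bar p\in P^k$ for
some $k<\omega$. There are $\lambda$ types. The next lemma says that every
unbounded set displays all nodes at some depth, even when the outer labels are
restricted according to a single type.

\begin{lemma}\label{rich}
For every $X\in[\kappa]^\kappa$ there is a type $(r,\bar p)$, say with
$\bar p\in P^k$, that has the following property. For every node $v$ with
$\lh v>r$ and every $\xi<\kappa$ there is $\eta\in X$ such that
\[
t_k(r,\eta)=v\qquad\text{and}\qquad
t_m(r,\eta)\in U^\xi_{p_m}\quad\text{for all }m<k.
\]
\end{lemma}

\begin{proof}
Suppose not. For each type $(r,\bar p)$ choose a node $v=v(r,\bar p)$ of length
greater than $r$, and an ordinal $\xi=x(r,\bar p)$, for which there is no such
$\eta$.

Given $r$ and $k$, apply Lemma~\ref{cover} to the function
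$\bar p\mapsto x(r,\bar p)$ on $P^k$, obtaining $Q$ and $\zeta$. Let $R_{r,k}$
consist of the tuples
\[
\bigl(W(p_0,x(r,\bar p),\zeta),\ \dots,\ W(p_{k-1},x(r,\bar p),\zeta),\
v(r,\bar p)\bigr),\qquad \bar p\in Q.
\]
This is an $(r,k)$-rule, so we have defined a strategy. As $X$ is unbounded,
$\mathcal N_\eta$ obeys this strategy for some $\eta\in X$. Hence there are
$r$, $k$ and $\bar p\in P^k$ such that $t_k(r,\eta)=v(r,\bar p)$ and
$t_m(r,\eta)\in U^{x(r,\bar p)}_{p_m}$ for all $m<k$. This contradicts the
choice of $v(r,\bar p)$ and $x(r,\bar p)$.
\end{proof}

We also need to bound the ordinals $\eta$ supplied by Lemma~\ref{rich} as $v$
runs through the initial segments of $f_\alpha$. This is the only use of (B1)
and (B2).

\begin{lemma}\label{speed}
There are functions $d_\alpha\in\kk$, for $\alpha<\lambda$, with the following
property. For every $G\colon T\to\kappa$ and all sufficiently large
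$\alpha<\lambda$, the set
\[
\set{\zeta<\kappa}{G(f_\alpha\rest\zeta)<d_\alpha(\zeta)}
\]
is unbounded in $\kappa$.
\end{lemma}

\begin{proof}
Assume (B1), witnessed by $\seq{\mathcal M_\alpha}{\alpha<\lambda}$. Fix a
bijection $c\colon T\to\kappa$ and put $c_\alpha(\zeta)=c(f_\alpha\rest\zeta)$.
Choose $\alpha'\ge\alpha$ with $c_\alpha\in\mathcal M_{\alpha'}$, and choose
$d_\alpha$ that is not $\le^*$ any member of $\mathcal M_{\alpha'}$. Given $G$,
we have $G\circ c^{-1}\in\mathcal M_\alpha$ for all large $\alpha$. For such
$\alpha$ the function $\zeta\mapsto G(f_\alpha\rest\zeta)$ equals
$(G\circ c^{-1})\circ c_\alpha$ and so belongs to $\mathcal M_{\alpha'}$. Hence
$d_\alpha$ exceeds it unboundedly often.

Now assume (B2). There are sets $\mathcal D_\zeta\subseteq{}^\zeta\kappa$ of
size less than $\kappa$ such that every $f\in\kk$ satisfies
$f\rest\zeta\in\mathcal D_\zeta$ for club many $\zeta$. (If $\kappa$ is
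strongly inaccessible, take $\mathcal D_\zeta={}^\zeta\zeta$.) With the
functions $h_\beta$ from (F1), choose $d_\alpha$ such that
$h_\beta\le^*d_\alpha$ for all $\beta\le\alpha$. Given $G$, put
$g(\zeta)=\sup G[\mathcal D_\zeta]<\kappa$. For all large $\alpha$ the set
$\set{\zeta}{g(\zeta)<d_\alpha(\zeta)}$ is stationary. It therefore contains
unboundedly many $\zeta$ with $f_\alpha\rest\zeta\in\mathcal D_\zeta$, and each
of these is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix functions $d_\alpha$ as in Lemma~\ref{speed}. By increasing them we may
assume that $d_\alpha(\zeta)>\zeta$ for all $\zeta$.

Choose a type $(r_\alpha,\bar p^\alpha)$, with
$\bar p^\alpha\in P^{k_\alpha}$, for each $\alpha<\lambda$ so that
\begin{itemize}
\item every type is chosen for cofinally many $\alpha$;
\item $E(p^\alpha_m)\subseteq\alpha$ for all $m<k_\alpha$;
\item $r_\alpha=k_\alpha=0$ for $\alpha<\kappa$.
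\end{itemize}
To do this, start with any list satisfying the first condition, and replace by
$(0,\emptyset)$ each entry that violates one of the other two. A given type is
replaced only boundedly often.

We define $A_\alpha\subseteq\kappa$ by recursion on $\alpha<\lambda$. Write
$r$, $k$, $\bar p$ for $r_\alpha$, $k_\alpha$, $\bar p^\alpha$. An ordinal
$\eta$ belongs to $A_\alpha$ if and only if $t_k(r,\eta)$ is defined and its
length $\zeta=\zeta_\alpha(\eta)$ satisfies:
\begin{enumerate}
\item[(i)] $t_k(r,\eta)=f_\alpha\rest\zeta$;
\item[(ii)] $\eta<d_\alpha(\zeta)$;
\item[(iii)] $t_m(r,\eta)\in U^\zeta_{p_m}$ for all $m<k$;
\item[(iv)] $\eta\notin A_\beta$ for all $\beta\in\bigcup_{m<k}E(p_m)$.
\end{enumerate}
By (ii) and the regularity of $\kappa$,
\begin{equation}\label{long}
\set{\eta\in A_\alpha}{\zeta_\alpha(\eta)\le\xi}\text{ is bounded in }\kappa
\text{ for every }\xi<\kappa.
\end{equation}

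\begin{claim}\label{ad}
If $\alpha\neq\beta$, then $A_\alpha\cap A_\beta$ is bounded in $\kappa$.
\end{claim}

We may assume that $m=k_\beta\le k_\alpha$. Suppose that the intersection is
unbounded. By \eqref{long} it contains ordinals $\eta$ for which both
$\zeta_\alpha(\eta)$ and $\zeta_\beta(\eta)$ are as large as we wish. Consider
such an $\eta$ for which both exceed $\max\{r_\alpha,r_\beta\}$. The nodes
$t_m(r_\alpha,\eta)$ and $t_m(r_\beta,\eta)$ are defined and are longer than
$\max\{r_\alpha,r_\beta\}$. By \eqref{coh} they are equal. By (i) for
$A_\beta$, their common value $s$ is an initial segment of $f_\beta$.

If $m=k_\alpha$, then $s$ is also an initial segment of $f_\alpha$. Since $s$
can be arbitrarily long, $f_\alpha=f_\beta$, which is impossible.

If $m<k_\alpha$, put $p=p^\alpha_m$. Then $\beta\notin E(p)$ by (iv), and
$s\in U_p^{\zeta_\alpha(\eta)}$ by (iii). Since $\zeta_\alpha(\eta)$ can be
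arbitrarily large, this contradicts Lemma~\ref{exclude}. The claim is proved.

\begin{claim}\label{max}
Every $X\in[\kappa]^\kappa$ has unbounded intersection with some $A_\alpha$.
\end{claim}

Let $(r,\bar p)$, with $\bar p\in P^k$, be a type given for $X$ by
Lemma~\ref{rich}. The set $F=\bigcup_{m<k}E(p_m)$ is finite. If $X\cap A_\beta$
is unbounded for some $\beta\in F$, we are done. Otherwise choose $\xi_0>r$
such that $X\cap A_\beta\subseteq\xi_0$ for all $\beta\in F$.

For each node $v$ with $\lh v\ge\xi_0$, choose $G(v)\in X$ such that
\[
t_k(r,G(v))=v\qquad\text{and}\qquad
t_m(r,G(v))\in U^{\lh v}_{p_m}\quad\text{for all }m<k.
\]
For shorter nodes put $G(v)=0$. When $\lh v\ge\xi_0$ we have
$G(v)\ge\lh v\ge\xi_0$, so $G(v)$ lies in no $A_\beta$ with $\beta\in F$.

Choose $\alpha$ with $(r_\alpha,\bar p^\alpha)=(r,\bar p)$, so large that the
conclusion of Lemma~\ref{speed} holds for $G$ and $\alpha$. There are
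unboundedly many $\zeta\ge\xi_0$ such that
$G(f_\alpha\rest\zeta)<d_\alpha(\zeta)$. For each of them the ordinal
$\eta=G(f_\alpha\rest\zeta)$ satisfies (i)--(iv), belongs to $X$, and is at
least $\zeta$. Thus $X\cap A_\alpha$ is unbounded, and the claim is proved.

\medskip
By Claims~\ref{ad} and~\ref{max}, the sets $A_\alpha$ of size $\kappa$ form a
mad family on $\kappa$ with at most $\lambda$ members. If $\alpha<\kappa$ and
$\eta\in I_\alpha$, then $t_0(0,\eta)=f_\alpha\rest\eta$ and
$\eta<d_\alpha(\eta)$. So $I_\alpha\subseteq A_\alpha$ for all $\alpha<\kappa$,
and the family is nontrivial. Therefore $\ga_\kappa\le\lambda=\gb_\kappa$. The
reverse inequality always holds.
\end{proof}

\section{Consequences for $\mad(\mu)$ in uncountable cofinality}

We first record the consequences for regular cardinals.

\begin{corollary}\label{regular}
The equality $\ga_\kappa=\gb_\kappa$ holds in each of the cases {\rm(1)--(3)}
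of the introduction. It also holds if $\kappa=\kappa^{<\kappa}$ is a successor
cardinal and $\gd_\kappa\le\kappa^{++}$.
\end{corollary}

\begin{proof}
In case (1) we have (A1), and (B1) follows from Lemma~\ref{chain}. In case (2)
we have (A1) and (B2), and in case (3) we have (A2) and (B2). If
$\gd_\kappa\le\kappa^{++}$, then either $\gb_\kappa=\kappa^+$ and (F2) applies,
or $\gb_\kappa=\gd_\kappa$ and case (1) applies.
\end{proof}

Hypothesis (B1) covers more than case (1). Suppose that $\kk$ is covered by an
increasing chain of $\gb_\kappa$ inner models, and that for each of these
models some function in $\kk$ is not dominated by any function in the model.
Then (B1) holds, whatever the value of $\gd_\kappa$. Such a chain is the usual
means of keeping the bounding number small in a matrix iteration. No
construction that produces one can give $\gb_\kappa<\ga_\kappa$ at a successor
cardinal $\kappa=\kappa^{<\kappa}$.

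We now return to singular cardinals, and determine $\mad(\mu)$ below $\gb_\mu$.

\begin{theorem}\label{singular}
Let $\mu$ be a singular cardinal whose cofinality $\kappa$ satisfies the
hypotheses of Theorem~\ref{main}. Then for every cardinal $\theta<\gb_\mu$,
\[
\theta\in\mad(\mu)\iff\gb_\kappa\le\theta .
\]
In particular, $\mu\in\mad(\mu)$ if and only if $\gb_\kappa<\mu$. If
$\gb_\kappa\le\gb_\mu$, then $\ga_\mu=\gb_\kappa$. In every case
$\ga_\mu\ne\mu$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and (F3),
\[
\min\{\gb_\mu,\gb_\kappa\}\le\ga_\mu\le\gb_\kappa .
\]
If $\gb_\kappa\le\gb_\mu$, then $\ga_\mu=\gb_\kappa$, and the equivalence
follows from the last part of (F3). If $\gb_\kappa>\gb_\mu$, then
$\ga_\mu\ge\gb_\mu$, and both sides of the equivalence fail for every
$\theta<\gb_\mu$. Since $\mu<\gb_\mu$, we may take $\theta=\mu$, and
$\gb_\kappa\ne\mu$ because $\gb_\kappa$ is regular. Finally, $\ga_\mu$ is either
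the regular cardinal $\gb_\kappa$ or at least $\gb_\mu$, so it is not $\mu$.
\end{proof}

This proves (4) and (b), while (a) is part of Corollary~\ref{regular}. By
\cite[Theorem 2]{CS}, CH is consistent with
$\gb_{\aleph_1}=\gd_{\aleph_1}=\theta$ for any prescribed regular
$\theta\ge\aleph_2$, with $2^{\aleph_1}$ arbitrarily large. When
$\aleph_2<\theta<\aleph_{\omega_1}<2^{\aleph_1}$, the results of \cite{KKS} and
\cite{RS} do not decide Comfort's question for $\aleph_{\omega_1}$.
Theorem~\ref{singular} answers it positively in every such universe.

Two limitations of the proof suggest problems. At a successor cardinal
$\kappa=\kappa^{<\kappa}$, the only step that needs a further hypothesis is
Lemma~\ref{speed}.

\begin{problem}
Does CH alone imply $\ga_{\aleph_1}=\gb_{\aleph_1}$? Is any assumption on
cardinal arithmetic needed?
\end{problem}

At an inaccessible cardinal Lemma~\ref{speed} is always available. Our
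construction of the nests, however, uses a non-reflecting stationary set, and a
weakly compact cardinal has none.

\begin{problem}
Is $\gb_\kappa<\ga_\kappa$ consistent for a weakly compact cardinal $\kappa$?
\end{problem}

\end{document}
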